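\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathcal{P}}
\newcommand{\q}{\mathcal{Q}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title[An elementary proof of Legrand's criteria]
{Non parametric Galois extensions:\\ an elementary proof of Legrand's criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Legrand gave two conditions under which a regular Galois extension of $k(T)$
has infinitely many specializations that a second one misses. His proof
depends on Beckmann's theorem on inertia in specializations. We replace that
theorem by two identities in the integral closure of $k[T]$ and obtain a short
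self-contained proof, over the same base fields. We also show that the second
condition must take into account how Galois groups are identified.
\end{abstract}

\maketitle

\section{Presentation}

A Galois extension $E/k(T)$ of group $G$, regular over $k$, specializes to a
Galois extension of $k$ at each rational point which is not a branch point.
Given $H\subset G$, it is called \emph{$H$-parametric over $k$} if every Galois
extension of $k$ of group $H$ is obtained in this way. This property, which is
related to the Beckmann--Black problem and to generic polynomials, is expected
to be rare over number fields. The main result of \cite{Leg15} (theorem 4.2 and
its addendum there) disproves it in many cases by comparing two extensions.

\subsection{The result}
Let $k$ be the quotient field of a Dedekind domain of characteristic zero with
infinitely many primes. Let $E_1/k(T)$ and $E_2/k(T)$ be regular Galois
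extensions of groups $H\subset G$. We say that a specialization is
\emph{marked} when it is taken together with the natural embedding of its
Galois group in $G$, up to conjugation. The following summarizes theorem
\ref{main} and its addenda.

\medskip
\noindent{\bf Theorem 1.} {\it Under the Branch Point Hypothesis or the Inertia
Hypothesis of \S\ref{statement}, infinitely many distinct marked
specializations of $E_1/k(T)$ are not marked specializations of $E_2/k(T)$. If
$k$ is hilbertian or if a $g$-completeness condition holds, they can be chosen
of group $H$; in the hilbertian case they can also be chosen linearly
disjoint.}
\medskip

Markings are not mentioned in \cite{Leg15}. They are implicit in the proof
under the Inertia Hypothesis, which views one inertia group inside $G$ through
both $E_1$ and $E_2$, and without them that case is false
(\S\ref{example}). They can be dropped under the Branch Point Hypothesis, and
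also under the natural variants of the Inertia Hypothesis given in addendum B.

\subsection{Earlier work}
The proof in \cite{Leg15} quotes the ramification results of \cite{Leg16}.
These rest on the Specialization Inertia Theorem, a form of a theorem of
Beckmann \cite{Bec91} (see also Conrad \cite{Con00}), and hence on
Grothendieck's theory of covers over a discrete valuation ring. One has to
define good primes, control vertical ramification and compute with intersection
multiplicities. Another route, followed by K\"onig, Legrand and Neftin
\cite{KLN19} to describe decomposition groups, uses Eisenstein's theorem on
algebraic power series and two-dimensional complete local rings.

\subsection{The present approach}
We use no reduction of covers, no completions and no structure theorem for tame
extensions. Everything comes from factoring two ideals in the integral closure
$B$ of $k[T]$ in $E$. The first is generated by the differences $g(b)-b$, for
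$g$ in a subgroup of $G$. It shows that an arithmetic inertia group is
\emph{contained} in a geometric one. The second is generated by the minimal
polynomial of a branch point. It shows that, at suitable points, the arithmetic
inertia group is \emph{at least as large} as the geometric one. So the two are
equal.

The resulting proposition \ref{key} is a known consequence of Beckmann's
theorem, and what we offer is its proof. The idea of specializing an identity
after discarding the primes in its denominators is that of the Chevalley--Weil
theorem \cite[\S4.2]{Ser97} and of Weil's decomposition theorem. Choosing a
point at which the branch polynomial has valuation one is classical; see
\cite{DZ94}, \cite[\S3]{BL16} and \cite[\S2.3]{Leg16}. The deduction of theorem
\ref{main} from the proposition follows Legrand, and lemma \ref{hilb} is due to
Geyer \cite[lemma 3.4]{Gey78}.

\section{Basics on specializations}

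Let $A$ be a Dedekind domain of characteristic zero with infinitely many
(non-zero) primes $\p$, and let $k$ be its quotient field. We write $v_\p$ for
the normalized valuation at $\p$. ``Almost all'' means all but finitely many.
In \S2 and \S3, $E/k(T)$ is a finite Galois extension of group $G$ which is
\emph{$k$-regular}, that is, $E\cap\overline k=k$. The integral closure $B$ of
$k[T]$ in $E$ is a Dedekind domain.

\subsection{Branch points}\label{branch}
Let $t_1,\dots,t_r\in\mathbb P^1(\overline k)$ be the branch points of
$E/k(T)$ and $(C_1,\dots,C_r)$ its inertia canonical invariant. All we need
about the conjugacy class $C_i$ is that the inertia groups of
$E\overline k/\overline k(T)$ above $t_i$ are the groups $\langle g\rangle$,
$g\in C_i$. Their order is the ramification index $e_i\geq2$. Let $m_i(T)$ and
$m_i^*(T)$ be the monic minimal polynomials over $k$ of $t_i$ and $1/t_i$, the
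minimal polynomial of $\infty$ being $1$ by convention. Put $m_E=\prod_i m_i$
and $m_E^*=\prod_i m_i^*$.

The inertia group of a maximal ideal $\q$ of $B$ consists of the $g\in G$ such
that $g(b)-b\in\q$ for all $b\in B$. Extending the constants to $\overline k$
does not change inertia groups. Hence this group is trivial unless $\q$
contains some $m_i$. If $\q$ contains $m_i$, then $\q$ has ramification index
$e_i$ and its inertia group is generated by an element of $C_i$.

\subsection{Specializations}
For $t\in k$, choose a $k$-algebra morphism $x:B\to\overline k$ with $x(T)=t$.
If $t$ is not a branch point, the field $E_t=x(B)$ is the \emph{specialization}
at $t$. It is Galois over $k$, and its identification with the residue field of
the unramified prime $\ker x$ gives an embedding $\varphi_t:\Gal(E_t/k)\to G$
such that
\begin{equation}\label{equiv}
x(\varphi_t(\sigma)(b))=\sigma(x(b))\qquad(\sigma\in\Gal(E_t/k),\ b\in B).
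\end{equation}
Another choice of $x$ conjugates $\varphi_t$ in $G$. The pair
$(E_t,\varphi_t)$, up to this conjugation, is the \emph{marked specialization}
at $t$. For $t=\infty$ one uses the variable $1/T$.

Let $w$ be an extension of $v_\p$ to $E_t$. Its inertia group consists of the
$\sigma$ such that $w(\sigma(a)-a)>0$ whenever $w(a)\geq 0$. The image of this
group under $\varphi_t$ is called an \emph{inertia group of $\varphi_t$ at
$\p$}. Its order is a multiple of the ramification index of $w$, whatever the
residue field \cite[chapter I, \S7]{Ser79}. For fixed $t$, it is trivial for
almost all $\p$.

\subsection{Prime divisors}\label{divisors}
A prime $\p$ is a \emph{prime divisor} of $P\in k[T]$ if $v_\p(P(t))>0$ for
some $t\in k$. A prime divisor of a product is a prime divisor of one of the
factors. The converse holds if the factors are monic and lie in $A_\p[T]$,
because $t$ then has to lie in $A_\p$.

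\subsection{Hilbertian base fields}
By weak approximation, if $\p_1,\dots,\p_n$ are distinct primes and
$U_l\subset k$ is non-empty and $v_{\p_l}$-open for each $l$, then
$U=U_1\cap\dots\cap U_n$ is non-empty.

\begin{lemma}[Geyer]\label{hilb}
Suppose that $k$ is hilbertian and that $U$ contains no branch point. For each
finite extension $L/k$, there is $t\in U$ such that $E_t/k$ has group $G$ and
is linearly disjoint from $L/k$.
\end{lemma}

\begin{proof}
Take $t_0\in U$, and $\varpi\in k$ of valuation $1$ at every $\p_l$. Then
$v_{\p_l}(z^2-\varpi)\leq1$ for all $z\in k$. So, for $N$ large,
$f(Z)=t_0+\varpi^N/(Z^2-\varpi)$ maps $k$ into $U$. Put $T=f(Z)$. The quadratic
extension $L(Z)/L(T)$ ramifies at $t_0$ and $EL/L(T)$ does not, so they are
linearly disjoint. Hence, if $P(T,Y)$ is the minimal polynomial of a primitive
element $\theta\in B$ of $E/k(T)$, then $P(f(Z),Y)$ is irreducible over $L(Z)$.
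Every Hilbert subset of $L$ contains one of $k$ \cite[corollary 12.2.3]{FJ08},
so $P(t,Y)$ is irreducible over $L$ for some $t\in f(k)$. Its root $x(\theta)$
lies in $E_t$, which gives $[E_tL:L]\geq|G|\geq[E_t:k]$.
\end{proof}

\section{Ramification in specializations}

\begin{proposition}\label{key}
Almost all primes $\p$ have the following two properties.

\smallskip\noindent
{\rm(1)} Let $t\in\mathbb P^1(k)$ be a non branch point and $I\neq\{1\}$ an
inertia group of $\varphi_t$ at $\p$. Then there is an index $j$ such that $\p$
is a prime divisor of $m_j$ or $m_j^*$, and $I\subset\langle g\rangle$ for some
$g\in C_j$.

\smallskip\noindent
{\rm(2)} If $\p$ is a prime divisor of $m_i$ or $m_i^*$, there is a non-empty
$v_\p$-open set $U\subset k$, containing no branch point, such that for
$t\in U$ every inertia group of $\varphi_t$ at $\p$ is generated by an element
of $C_i$.
\end{proposition}

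\begin{proof}
Replacing $T$ by $1/T$ exchanges $m_j$ and $m_j^*$ and preserves inertia
groups. So it is enough to prove (1) for $t\in A_\p$, and (2) for prime
divisors of $m_i$.

\medskip\noindent
\emph{The first identity.} For each subgroup $I\neq\{1\}$ of $G$, consider the
ideal of $B$ generated by all $g(b)-b$ with $g\in I$ and $b\in B$. It is
non-zero, hence a product $\q_1\cdots\q_n$ of maximal ideals ($n\geq0$). Each
$\q_l$ contains this ideal, which says exactly that the inertia group of $\q_l$
contains $I$. In particular $\q_l$ contains some $m_{j_l}$. The product of
these polynomials lies in the ideal, so there is a finite sum
\begin{equation}\label{one}
m_{j_1}\cdots m_{j_n}=\sum_s c_s\,\bigl(g_s(b_s)-b_s\bigr)
\qquad(b_s,c_s\in B,\ g_s\in I).
\end{equation}

\noindent
\emph{The second identity.} For each $t_i\neq\infty$, choose $\pi\in B$ of
valuation $1$ at every prime of $B$ containing $m_i$. Then $u=\pi^{e_i}/m_i$
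lies in $B$ and in none of these primes. The same is true of the derivative
$m_i'$, and of the product $q$ of those $m_j$ which differ from $m_i$. Hence
there are $y,z\in B$ with
\begin{equation}\label{two}
u\,m_i'\,q\,y+m_i\,z=1 .
\end{equation}

\noindent
\emph{Discarding primes.} We have chosen finitely many elements
$b_s,c_s,u,y,z$ of $B$, and each satisfies a monic equation over $k[T]$. For
almost all $\p$, the coefficients of these equations and all the $m_j$ lie in
$A_\p[T]$. Fix such a prime. Let $t\in A_\p$, let $x:B\to\overline k$ send $T$
to $t$, and let $w$ extend $v_\p$ to $x(B)$. Then $x$ maps each chosen element
to an element integral over $A_\p$, hence of valuation $w\geq0$.

\medskip\noindent
\emph{Proof of \rm(1).} Let $I\neq\{1\}$ be the image under $\varphi_t$ of the
inertia group of $w$, and apply $x$ to \eqref{one}. With
$g_s=\varphi_t(\sigma_s)$, formula \eqref{equiv} turns the right side into
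$\sum_s x(c_s)\bigl(\sigma_s(x(b_s))-x(b_s)\bigr)$, which has positive
valuation. Therefore
\begin{equation}\label{upper}
v_\p(m_{j_l}(t))>0\quad\text{for some } l.
\end{equation}
As $I$ lies in the inertia group of $\q_l$, statement (1) holds with $j=j_l$.

\medskip\noindent
\emph{Proof of \rm(2).} Applying $x$ to \eqref{two} shows that
\begin{equation}\label{units}
x(u),\ m_i'(t),\ q(t)\ \text{ are $w$-units whenever } v_\p(m_i(t))>0 .
\end{equation}
Let $U$ be the open set $\{t\in A_\p : v_\p(m_i(t))=1\}$. By \eqref{units} it
contains no branch point. It is not empty. Indeed $v_\p(m_i(t_0))>0$ for some
$t_0\in A_\p$ by assumption. If $\varpi$ is a uniformizer, then
$m_i(t_0+\varpi)\equiv m_i(t_0)+\varpi\,m_i'(t_0)$ modulo $\varpi^2$, and
$m_i'(t_0)$ is a unit. So $t_0$ or $t_0+\varpi$ lies in $U$.

Let $t\in U$, and let $I$ be the image of the inertia group of $w$. From
$\pi^{e_i}=u\,m_i$ and \eqref{units} we get $w(x(\pi))=1/e_i$. So $e_i$ divides
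the ramification index of $w$, and hence $|I|$. In particular $I\neq\{1\}$ and
\eqref{upper} applies. Since $q(t)$ is a unit, it forces $m_{j_l}=m_i$. The
inertia group of $\q_l$ therefore has order $e_i$ and is generated by an
element of $C_i$. It contains $I$, so it equals $I$.
\end{proof}

\begin{remark}
Beckmann's theorem says more: it computes the inertia group for every value of
$v_\p(m_i(t))$, and it describes the excluded primes geometrically. Neither is
needed below.
\end{remark}

\section{Criteria for non parametricity}

\subsection{Statement of the result}\label{statement}
Let $H$ be a non trivial subgroup of a finite group $G$. Let $E_1/k(T)$ and
$E_2/k(T)$ be $k$-regular Galois extensions of groups $H$ and $G$. We add an
index $1$ or $2$ to the notation of \S2, as in $m_{i,1}$, $C_{j,2}$ and
$\varphi_{1,t}$. Through $H\subset G$, the specializations of both extensions
are marked in $G$, and markings are compared up to conjugation in $G$. The two
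hypotheses of \cite{Leg15} are as follows.

\medskip\noindent
(Branch Point Hypothesis) \emph{Infinitely many prime divisors of
$m_{E_1}m_{E_1}^*$ are not prime divisors of $m_{E_2}m_{E_2}^*$.}

\medskip\noindent
(Inertia Hypothesis) \emph{For some index $i$,}

(a) \emph{$m_{i,1}m_{i,1}^*$ has infinitely many prime divisors,}

(b) \emph{no element of $C_{i,1}$ is conjugate in $G$ to a power of an element
of some $C_{j,2}$.}

\begin{theorem}\label{main}
Under either hypothesis, there are infinitely many $t\in k$ such that the
fields $(E_1)_t$ are distinct and none of the pairs $((E_1)_t,\varphi_{1,t})$
is a marked specialization of $E_2/k(T)$.
\end{theorem}

A set of conjugacy classes of $H$ is \emph{$g$-complete} if $H$ is the only
subgroup of $H$ meeting all of them.

\medskip\noindent
\emph{Addendum} A. The extensions $(E_1)_t/k$ can be chosen of group $H$ if one
of the following holds:

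(A1) $k$ is hilbertian;

(A2) there is a set $S$ of indices such that $\{C_{l,1}: l\in S\}$ is
$g$-complete and $m_{l,1}m_{l,1}^*$ has infinitely many prime divisors for each
$l\in S$.

\noindent
Under (A1) they can also be chosen linearly disjoint over $k$.

\medskip\noindent
\emph{Addendum} B. In the theorem and in addendum A, one can require that no
field $(E_1)_t$ be a specialization of $E_2/k(T)$, whatever the markings, if
one of the following holds:

(B1) the Branch Point Hypothesis is satisfied;

(B2) some index $i$ satisfies (a), and $e_{i,1}$ divides no $e_{j,2}$;

(B3) (A1) or (A2) is satisfied, and the Inertia Hypothesis holds for every
embedding of $H$ in $G$, with an index $i$ that may depend on the embedding.

\medskip
For $H=G$ with only inner automorphisms, the last requirement of (B3) is the
Inertia Hypothesis itself.

\subsection{Proof of theorem \ref{main}}\label{proof}
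Discard the finitely many primes $\p$ at which proposition \ref{key} fails for
$E_1$ or $E_2$, or at which some $m_{j,2}$ or $m_{j,2}^*$ is not in $A_\p[T]$.
Under the Inertia Hypothesis, take the given index $i$ and let $\Pi$ be the set
of prime divisors of $m_{i,1}m_{i,1}^*$. Under the Branch Point Hypothesis, let
$\Pi$ be the set of prime divisors of $m_{i,1}m_{i,1}^*$ which are not prime
divisors of $m_{E_2}m_{E_2}^*$; by \S\ref{divisors} we can choose $i$ so that
it is infinite. In both cases $\Pi$ is infinite.

For $\p\in\Pi$, let $U_\p$ be the open set given by proposition \ref{key}(2)
for $E_1$ and $i$. Take any $t\in U_\p$. Then $\varphi_{1,t}$ has an inertia
group $\langle h\rangle\neq\{1\}$ at $\p$, with $h\in C_{i,1}$. Suppose that
$((E_1)_t,\varphi_{1,t})$ is a marked specialization of $E_2/k(T)$. Proposition
\ref{key}(1) gives an index $j$ with two properties. First, $\p$ is a prime
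divisor of $m_{j,2}$ or $m_{j,2}^*$, and so of $m_{E_2}m_{E_2}^*$. Second, $h$
is conjugate in $G$ to a power of an element of $C_{j,2}$. The first
contradicts the choice of $\Pi$ under the Branch Point Hypothesis, and the
second contradicts (b).

The field $(E_1)_t$ has non trivial inertia at $\p$, and a given field does so
at only finitely many primes. Letting $\p$ run through $\Pi$ thus gives
infinitely many distinct fields. \qed

\subsection{Proof of the addenda}
It only remains to choose $t$ well inside $U_\p$. By weak approximation we may
add open conditions at finitely many other primes.

\smallskip\noindent
\emph{Addendum} A. Under (A1), apply lemma \ref{hilb} repeatedly, with $L$ the
compositum of the fields already obtained. Under (A2), choose distinct prime
divisors $\p_l\neq\p$ of $m_{l,1}m_{l,1}^*$ for $l\in S$, and take $t$ also in
the open sets given by proposition \ref{key}(2). The image of $\varphi_{1,t}$
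then meets each $C_{l,1}$, $l\in S$, so it is $H$.

\smallskip\noindent
\emph{Addendum} B. Suppose that $(E_1)_t=(E_2)_{t'}$ as fields. Under (B1) or
(B2), run \S\ref{proof} with the corresponding index $i$. Then $\varphi_{2,t'}$
has an inertia group of order $e_{i,1}>1$ at $\p$. By proposition \ref{key}(1),
$\p$ is a prime divisor of $m_{E_2}m_{E_2}^*$ and $e_{i,1}$ divides some
$e_{j,2}$. This is a contradiction in each case.

Under (B3), \S\ref{proof} attaches to each of the finitely many embeddings
$\alpha:H\to G$ an infinite set $\Pi_\alpha$ of primes, with open sets. Choose
one prime $\p_\alpha$ in each $\Pi_\alpha$, distinct from each other and from
the primes already used, and take $t$ also in all the corresponding open sets.
By addendum A, $\varphi_{1,t}$ is onto $H$. So
$\alpha=\varphi_{2,t'}\circ\varphi_{1,t}^{-1}$ is an embedding of $H$ in $G$,
and for this embedding the two marked specializations agree. This was excluded
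by the condition at $\p_\alpha$. \qed

\subsection{The markings cannot be dropped in general}\label{example}
Let $R=\mathbb C[[X_1,X_2]]$ and $A=R[1/X_1]$. This is a principal ideal domain
with infinitely many primes, for instance those generated by $X_2-cX_1$,
$c\in\mathbb C$. Put
$$E_2=k(T)\bigl(\sqrt T,\sqrt{1+T^2}\bigr),\qquad G=\{1,\gamma,\delta,\gamma\delta\},$$
where $\gamma$ changes the sign of the first square root only, and $\delta$
that of the second only. The inertia classes are $\{\gamma\}$ at $0$ and
$\infty$, and $\{\delta\}$ at $\pm\sqrt{-1}$. Let $E_1=k(\sqrt T)$, with group
$H=\langle\gamma\delta\rangle$. The branch point $0$ of $E_1/k(T)$ shows that
the Inertia Hypothesis and (A2) hold.

Yet every extension of $k$ of degree at most $2$ is, as a field, a
specialization of $E_2/k(T)$. Write it as $k(\sqrt d)$ with
$d\in R\setminus\{0\}$, and take $t=dX_1^2$. By the binomial series, $1+t^2$ is
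a square in $R$, so $(E_2)_t=k(\sqrt d)$. Thus, under the Inertia Hypothesis
alone, both theorem \ref{main} and addendum A fail for unmarked fields.

The theorem also fails for unmarked fields when $k=\mathbb Q$ and $H=G$. Take
for $E_1$ the field $E_2$ itself, and change the identification of its Galois
group with $G$ by an automorphism sending $\gamma$ to $\gamma\delta$.

The first sentence of \cite[theorem 4.2]{Leg15}, taken alone, only asks for
infinitely many finite Galois extensions of $k$ which are not specializations
of $E_2/k(T)$. This does hold for unmarked fields: take the splitting fields of
the Eisenstein polynomials $Y^n-\varpi$ with $n>|G|$, where $\varpi$ is a
uniformizer at some prime.

\section{A consequence over number fields}

Addendum B recovers theorem 2 of \cite{Leg15} as it is stated there, with no
markings. (For a later and stronger result, see \cite{Leg18}.)

\begin{corollary}
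Let $C_1,\dots,C_r,C$ be non trivial conjugacy classes of a finite group $G$.
Suppose that $C_1\cup\dots\cup C_r$ generates $G$ and that $C$ is not a power
of any $C_j$. Then, over some number field $k$, there is a $k$-regular Galois
extension of $k(T)$ of group $G$ which is not $G$-parametric.
\end{corollary}

\begin{proof}
By Riemann's existence theorem, any set of non trivial classes generating $G$
is the set of inertia classes of a Galois extension of $\overline{\mathbb Q}(T)$
of group $G$. Take such extensions for the set of all non trivial classes and
for $\{C_1,\dots,C_r\}$. Over a large enough number field $k$, they come from
$k$-regular Galois extensions $E_1/k(T)$ and $E_2/k(T)$ of group $G$ with
$k$-rational branch points. Then every prime is a prime divisor of every
$m_{i,1}m_{i,1}^*$. For each automorphism $\alpha$ of $G$, the class
$\alpha^{-1}(C)$ is some $C_{i,1}$, so the Inertia Hypothesis holds for the
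embedding $\alpha$. As $k$ is hilbertian, (B3) applies with $H=G$.
\end{proof}

\end{document}
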